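\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{propn}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Positive stationary processes: a direct approach]{A direct approach to limit theorems for\\ positive stationary processes\\ with infinite mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aaronson and Zweim\"uller on stable limits and the one-sided law of the iterated logarithm for positive, $\vt_\mu$-mixing stationary processes. An approximate linear recursion for the Laplace transforms of the partial sums replaces Darling--Kac theory. The method also identifies the normalization, and removes the $\psi^*$-mixing assumption from their law of the iterated logarithm of index $\ga<1$.
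\end{abstract}

\maketitle

\subsection*{\sl Overview}
The main theorem of \cite{AZ} (Theorem 2.1, there and here) consists of a {\it stable limit theorem} and a {\it one-sided law of the iterated logarithm} (LIL). Its original proof passes to a Kakutani tower, establishes weak pointwise dual ergodicity, constructs limited sets, finds the asymptotics of all moments of their occupation times, and inverts. The LIL is then obtained from \cite{AD1}.

We stay on the probability space. For an iid process, the Laplace transforms of the successive partial sums form a geometric sequence. They are therefore determined by their sum, which is the Laplace transform of the renewal function. Under mixing this remains true up to an explicit error (Lemma \ref{L_geom}), and the stable limit theorem follows. The LIL needs one further exponential inequality.

The whole proof is in \S3 and \S4. Its only outside ingredients are Karamata's theorem and elementary regular variation, the continuity theorem for Laplace transforms, Birkhoff's theorem and the Borel--Cantelli lemma. In \S5 and \S6, which that proof does not use, we treat the other two theorems of \cite{AZ} on stationary processes. We do not reprove its results on general infinite measure preserving transformations.

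\section{Definitions and Preliminaries}

\subsection*{\sl Stationary processes}
Throughout, $S$ is a measure preserving map of a probability space $(\Omega,\mathcal A,P)$, and $\alpha$ is a countable partition such that the partitions $\alpha_k:=\bigvee_{j=0}^{k-1}S^{-j}\alpha$ together generate $\mathcal A$. This covers the probability preserving fibred systems of \cite{AZ}. The function $\vp:\Omega\to\mathbb N=\{1,2,\dots\}$ is $\alpha$-measurable, and
\[
\vp_n:=\sum_{k=0}^{n-1}\vp\circ S^k,\qquad a(x):=\sum_{k\ge1}P([\vp_k\le x]).
\]
Since $\vp_k\ge k$, only the terms with $k\le x$ contribute to $a(x)$. Summing over $1\le k\le n$ in the definition of $\vp_n$ would replace $\vp_n$ by $\vp_n\circ S$, which affects none of the statements below.

\subsection*{\sl Mixing}
Let $\mu\sim P$ be a probability, with density $h:=d\mu/dP$. The system is {\it $\vt_\mu$-mixing} if $\vt(p)\to0$, where
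\[
\vt(p)=\vt_\mu(p):=\sup\frac{|P(A\cap S^{-(k+p)}B)-P(A)P(B)|}{\mu(B)},
\]
the supremum being over $k\ge1$, $A\in\sigma(\alpha_k)$ and $B\in\mathcal A$ with $\mu(B)>0$. The sequence $\vt$ is non-increasing, and we put $\vt(x):=\vt(\lceil x\rceil)$. If $f:\Omega\to[0,1]$ is $\alpha_k$-measurable and $g\ge0$ is bounded and measurable, then integration over the level sets of $f$ and $g$ gives
\begin{equation}\label{mix}
\bigl|\E(f\cdot g\circ S^{k+p})-\E(f)\E(g)\bigr|\le\vt(p)\,\E(hg).
\end{equation}

\subsection*{\sl Strong distributional convergence and Limit laws}
We write $F_n\overset{\mathfrak d}{\longrightarrow}Z$ if $F_n$ converges in law to $Z$ under every probability $Q\ll P$. For $\ga\in(0,1]$, let $Z_\ga$ be the positive stable variable with
\[
\E(e^{-tZ_\ga})=e^{-\kappa(t)},\qquad \kappa(t):=\frac{t^\ga}{\Gamma(1+\ga)}.
\]
Thus $Z_1=1$, and $Z_\ga^{-\ga}$ has the normalized Mittag-Leffler law, with moments $k!\,\Gamma(1+\ga)^k/\Gamma(1+k\ga)$. This is the variable $Z_\ga$ of \cite{AZ}. (In the arXiv version its Laplace transform is misprinted, with $\Gamma(1+\ga)$ in the numerator.) We also set
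\[
C_\ga:=\sup_{t>0}\frac{\kappa(t)-1}{t}.
\]
Then $C_1=1$, while $C_\ga=\ga(1-\ga)^{1/\ga-1}\Gamma(1+\ga)^{-1/\ga}$ for $\ga<1$.

\subsection*{\sl Karamata's theorem}
Let $V$ be non-decreasing and right continuous on $[0,\infty)$ with $V(0)=0$, and let $A$ be regularly varying of index $\rho\ge0$. Then \cite[Theorem 1.7.1]{BGT}
\begin{equation}\label{kar}
V(x)\underset{x\to\infty}\sim A(x)\iff
\int_0^\infty e^{-\la x}\,dV(x)\underset{\la\to0}\sim\Gamma(1+\rho)A(1/\la).
\end{equation}

\section{Results on stationary processes}

\subsection*{\sl Adaptedness}
Following \cite{AZ}, we call an increasing function $A$ {\it adapted} to $\vt$ if
\[
\frac{n\,\vt(\delta A(n))}{A(n)}\underset{n\to\infty}\longrightarrow0\qquad\text{for every }\delta>0.
\]
When $a$ is regularly varying of index $\ga>0$, we denote by $b$ a positive, locally bounded function on $(0,\infty)$ with $a(b(x))\sim b(a(x))\sim x$. It is regularly varying of index $1/\ga$, and so is
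\[
b^*(n):=b(n/\ell(n))\,\ell(n),\qquad\text{where }\ell(n):=\log\log n.
\]
If $a$ is also adapted to $\vt$, then, since $a(\lceil b(n)\rceil)\sim n$ and $\vt$ is monotone,
\begin{equation}\label{adapt}
b(n)\,\vt(\delta n)=o(n)\qquad\text{for every }\delta>0.
\end{equation}

\begin{theorem}[Aaronson--Zweim\"uller]\label{T_main}
Let the system be $\vt_\mu$-mixing, and let $a$ be regularly varying of index $\ga\in(0,1]$ and adapted to $\vt_\mu$.

\smallskip\noindent{\bf (a) (Stable limit theorem)}
\[
\frac{\vp_n}{b(n)}\overset{\mathfrak d}{\longrightarrow}Z_\ga.
\]
{\bf (b) (One-sided LIL for $\ga=1$)} If $\ga=1$ and $b^*(n)\sim b(n)$, then
\[
\varliminf_{n\to\infty}\frac{\vp_n}{b(n)}=1\quad\text{a.s.}
\]
\end{theorem}

\begin{rem}
{\bf a)} Earlier stable limit theorems for mixing sequences are in \cite{D,S,A,DJ}. Under $\psi$-mixing, part (b) is due to Aaronson and Denker \cite{AD1}. We know of no proof in the present generality other than that of \cite{AZ}.

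{\bf b)} Lemma \ref{L_geom} says that the number of partial sums below an independent exponential time is almost geometrically distributed. Statements of this kind go back to Darling and Kac \cite{DK}, who used moments. Deducing such a law from an approximate relation between a distribution and its tail sums is familiar from hitting time statistics \cite{HSV} and from Stein's method \cite{PRR}. The error term in the lemma is the Laplace analogue of the one in the proof of \cite[Theorem 3.1]{AZ}.

{\bf c)} The passage to all $Q\ll P$ in \S3 is Eagleson's argument \cite{E}. Averaging over the position of the blocks, as in \S4, is a device of Hoeffding \cite[\S5]{H}.
\end{rem}

The next statement is \cite[Theorem 2.2]{AZ}. In it, $\widehat S$ is the transfer operator, defined by $\E(\widehat Sf\cdot g)=\E(f\cdot g\circ S)$ for $f\in L^1(P)$ and $g\in L^\infty(P)$.

\begin{theorem}[{\bf The normalization}]\label{T_norm}
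Let the system be $\vt_\mu$-mixing, and let $A$ be increasing, regularly varying of index $\ga\in(0,1]$ and adapted to $\vt_\mu$. Suppose that
\[
\E(\vp\wedge n)\sim\frac{n}{\Gamma(2-\ga)\Gamma(1+\ga)A(n)},
\]
and that some $\Psi\in L^1(P)$ satisfies $\widehat S(\vp\wedge n)\le\Psi\,\E(\vp\wedge n)$ for all $n\ge1$. Then $a(n)\sim A(n)$.
\end{theorem}

For $\ga<1$, the LIL turns out to need no additional hypothesis.

\begin{theorem}[{\bf One-sided LIL for $\ga<1$}]\label{T_LIL}
Let the assumptions of Theorem \ref{T_main} hold with $\ga<1$. Then $\varliminf\vp_n/b^*(n)=C_\ga$ a.s. More generally, let $0<\tau(n)\uparrow$ and $\tau(n)/n\downarrow$, and put
\[
\Lambda:=\varliminf_{n\to\infty}\frac{\vp_n}{b(n/\tau(n))\tau(n)},\qquad
\Sigma(\beta):=\sum_{n\ge1}\frac{e^{-\beta\tau(n)}}{n}.
\]
{\bf (a)} If $\Sigma(\beta)<\infty$ for all $\beta>1$, then $\Lambda\ge C_\ga$ a.s.

\noindent{\bf (b)} If $\Sigma(\beta)=\infty$ for all $\beta<1$, then $\Lambda\le C_\ga$ a.s.
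\end{theorem}

\begin{rem}
The iid case is in \cite{W}, and the $\psi$-mixing case is in \cite{AD2}. In \cite[Theorem 2.3]{AZ} it is assumed that the system is $\psi^*$-mixing with $\psi^*(1)<\infty$, and that $n\vt_P(\delta a(a(n)))/a(n)\to0$ for some $\delta>0$. As $a(a(n))=o(a(n))$, the last condition alone implies our mixing and adaptedness hypotheses, with $\mu=P$.
\end{rem}

\section{Laplace transforms and the stable limit theorem}

For $\la>0$, let
\[
L_n=L_n(\la):=\E(e^{-\la\vp_n}),\qquad
U=U(\la):=\sum_{n\ge1}L_n=\int_0^\infty e^{-\la x}\,da(x).
\]

\begin{lem}[{\bf The transforms are almost geometric}]\label{L_geom}
For all $n,p\ge1$ and $\la>0$,
\[
\Bigl|L_n-\Bigl(1+\frac1U\Bigr)^{-n}\Bigr|\le2\eps,
\qquad\text{where }\ \eps:=\frac{p+\vt(p)/\la}{U}.
\]
\end{lem}

\begin{proof}
The function $G:=\sum_{k\ge1}e^{-\la\vp_k}$ has mean $U$. It satisfies $G\le\sum_{k\ge1}e^{-\la k}\le1/\la$ and
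\begin{equation}\label{renew}
G=\sum_{k=1}^ne^{-\la\vp_k}+e^{-\la\vp_n}\,G\circ S^n\qquad(n\ge1).
\end{equation}
In particular, $G-G\circ S^p\le p$. This difference has mean zero, so its positive and negative parts {\it both} have mean at most $p$.

By \eqref{renew}, the tail $R_n:=\sum_{k>n}L_k$ equals $\E(e^{-\la\vp_n}G\circ S^n)$. It therefore differs by at most $p$ from $\E(e^{-\la\vp_n}G\circ S^{n+p})$. By \eqref{mix}, the latter differs by at most $\vt(p)/\la$ from $L_nU$. Thus
\begin{equation}\label{tail}
|L_n-R_n/U|\le\eps.
\end{equation}
Put $z:=(1+1/U)^{-1}$. Since $L_n=R_{n-1}-R_n$, \eqref{tail} says that
\[
|R_n-zR_{n-1}|\le z\eps.
\]
Iterating from $R_0=U$ gives $|R_n-z^nU|\le\eps(z+z^2+\cdots)=\eps U$. Now use \eqref{tail} once more.
\end{proof}

\subsection*{Proof of Theorem \ref{T_main}(a)}
Fix $t>0$ and let $\la:=t/b(n)$. By \eqref{kar}, $U\sim\Gamma(1+\ga)a(b(n)/t)\sim n/\kappa(t)$, so that $(1+1/U)^{-n}\to e^{-\kappa(t)}$. Apply the lemma with $p:=\lceil\delta n\rceil$. By \eqref{adapt}, $\eps\to\delta\kappa(t)$. As $\delta>0$ is arbitrary,
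\begin{equation}\label{lap}
\E(F_n)\longrightarrow e^{-\kappa(t)},\qquad\text{where }F_n:=e^{-t\vp_n/b(n)}.
\end{equation}

It remains to change the measure. For fixed $j$ we have $\vp_n\circ S^j-\vp_n=\vp_j\circ S^n-\vp_j$, whence
\[
\E|F_n\circ S^j-F_n|\le2\,\E\bigl(1\wedge t\vp_j/b(n)\bigr)\longrightarrow0.
\]
If $u:\Omega\to[0,1]$ is $\alpha_k$-measurable, we take $j=k+p$ and obtain from \eqref{mix} that
\[
\varlimsup_{n\to\infty}|\E(uF_n)-\E(u)\E(F_n)|\le\vt(p)\qquad\text{for every }p.
\]
So $\E(uF_n)\to\E(u)e^{-\kappa(t)}$. Such functions $u$ span a dense subspace of $L^1(P)$, and $0\le F_n\le1$, so this convergence extends to $u=dQ/dP$ for any probability $Q\ll P$. The continuity theorem finishes the proof. \qed

\section{The one-sided law of the iterated logarithm}

The density $h$ may be unbounded, which prevents a direct iteration of \eqref{mix}. We divide by the error term before iterating. After averaging over the position of the blocks, $h$ then enters only through its ergodic sums.

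\begin{propn}[{\bf Lower bound}]\label{P_low}
Under the assumptions of Theorem \ref{T_main}, for any $\ga\in(0,1]$,
\[
\varliminf_{n\to\infty}\frac{\vp_n}{b^*(n)}\ge C_\ga\quad\text{a.s.}
\]
\end{propn}

\begin{proof}
Fix $t>0$ and $\rho>1$. For large $k$, let $n=n_k:=\lfloor\rho^k\rfloor$ and
\[
m:=\lfloor n/\ell(n)\rfloor,\quad p:=\lceil\sqrt m\,\rceil,\quad q:=m+p,\quad
r:=\lfloor n/q\rfloor-1,\quad\la:=t/b(m).
\]
Then $r\sim\ell(n)\sim\log k$ and $rq\sim n$, while $L_m\to e^{-\kappa(t)}$ by \eqref{lap}. Define
\[
H:=L_m+\vt(p)h,\qquad W:=\frac{e^{-\la\vp_m}}{H\circ S^q}.
\]
For bounded $g\ge0$, applying \eqref{mix} to $e^{-\la\vp_m}$ and $g/H$ gives
\[
\E(W\cdot g\circ S^q)\le L_m\E(g/H)+\vt(p)\E(hg/H)=\E(g).
\]
As $W$ is bounded, induction shows that $\Pi:=\prod_{j=0}^{r-1}W\circ S^{jq}$ has mean at most $1$. By the inequality of arithmetic and geometric means, so does
\[
M:=\prod_{i=0}^{q-1}(\Pi\circ S^i)^{1/q}=\prod_{i=0}^{rq-1}(W\circ S^i)^{1/q}.
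\]
Hence $P([M>k^\rho])\le k^{-\rho}$. By Borel--Cantelli, a.s. $\log M\le\rho\log k$ for all large $k$.

On the other hand, writing $h_n:=\sum_{i<n}h\circ S^i$, we have
\begin{align*}
-\log M&=\frac\la q\sum_{i<rq}\vp_m\circ S^i+\frac1q\sum_{i<rq}\log H\circ S^{q+i}\\
&\le\la\vp_n+r\log\Bigl(L_m+\vt(p)\frac{h_n}{rq}\Bigr).
\end{align*}
Indeed, since $(r+1)q\le n$, the first sum consists of terms $\vp\circ S^j$ with $j<n$, each occurring at most $m\le q$ times. The second sum is bounded using concavity of the logarithm.

By Birkhoff's theorem, $h_n/(rq)$ is a.s. bounded. As $\vt(p)\to0$, the last logarithm tends to $-\kappa(t)$. Therefore $\la\vp_n\ge(\kappa(t)-\rho-o(1))\log k$ a.s., that is,
\[
\varliminf_{k\to\infty}\frac{\vp_{n_k}}{b^*(n_k)}\ge\frac{\kappa(t)-\rho}{t}\quad\text{a.s.}
\]
Since $\vp_n$ increases and $b^*$ is regularly varying, passing from $(n_k)$ to all $n$ costs at most a factor $\rho^{-1/\ga}$. Let $\rho\downarrow1$ along a sequence, and take the supremum over rational $t$.
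\end{proof}

\subsection*{Proof of Theorem \ref{T_main}(b)}
As $C_1=1$ and $b^*\sim b$, the proposition gives $\varliminf\vp_n/b(n)\ge1$ a.s. By part (a), $\vp_n/b(n)\to1$ in probability, and hence a.s. along a subsequence. \qed

\section{Tails of marginals and the normalization}

\subsection*{Proof of Theorem \ref{T_norm}}
Let $w:=1-e^{-\la\vp}$ and $c=c(\la):=\E(w)$. We have
\[
w=\la^2\int_0^\infty(\vp\wedge x)e^{-\la x}\,dx,
\]
and $x\mapsto\vp\wedge x$ is affine between consecutive integers. Hence $\widehat Sw\le c\Psi$. Also, \eqref{kar} applied to $V(x)=\E(\vp\wedge x)$ shows that $1/c\sim\Gamma(1+\ga)A(1/\la)$ as $\la\to0$. By \eqref{kar} again, it suffices to prove that $cU\to1$.

Put $\omega(y):=\sup\{\E(\Psi f):0\le f\le1,\ \E(f)\le y\}$, which tends to $0$ with $y$. For $k\ge0$,
\[
L_k-L_{k+1}=\E(w\cdot e^{-\la\vp_k}\circ S)=c-\E\bigl(\widehat Sw\cdot(1-e^{-\la\vp_k})\bigr).
\]
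Summing over $k<n$ gives first the right-hand and then the left-hand inequality in
\begin{equation}\label{twos}
nc\,(1-\omega(nc))\le1-L_n\le nc.
\end{equation}
In particular, $U\ge\sum_{1\le n\le1/c}(1-nc)\ge1/(3c)$ for small $\la$. Take $p=\lceil\delta A(1/\la)\rceil$ in Lemma \ref{L_geom}. As $A$ is adapted and $\delta>0$ is arbitrary, we get
\[
\sup_n|L_n-(1+1/U)^{-n}|\underset{\la\to0}\longrightarrow0.
\]
Let $v\in[0,3]$ be a limit point of $1/(cU)$ as $\la\to0$. Choosing $n=\lceil s/c\rceil$ in \eqref{twos}, we find that
\[
s(1-\omega(2s))\le1-e^{-sv}\le s\qquad\text{for all }s>0.
\]
Dividing by $s$ and letting $s\to0$ yields $v=1$. \qed

\section{The upper bound for index less than one}

Here the assumptions of Theorem \ref{T_LIL} are in force. By \eqref{adapt}, $\vt(n)=O(n^{-\sigma})$ for some $\sigma>0$. Mixing errors are thus negligible against the logarithmically small probabilities relevant to the LIL, and the classical method of blocks and gaps applies.

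If $D_1,\dots,D_d$ are events determined by the values of $\vp\circ S^i$ for $i$ in $d$ intervals, any two of which have at least $p$ integers between them, then \eqref{mix} and induction give
\begin{equation}\label{indep}
\Bigl|P\Bigl(\bigcap_jD_j\Bigr)-\prod_jP(D_j)\Bigr|\le d\,\vt(p).
\end{equation}
We also use the left tail of the stable law, which follows from its Laplace transform by de Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT}:
\begin{equation}\label{small}
-\log P([Z_\ga<x])\sim(C_\ga/x)^{\ga/(1-\ga)}\qquad\text{as }x\downarrow0.
\end{equation}

\begin{propn}[{\bf Upper bound}]\label{P_up}
For every $C>C_\ga$,
\[
P\bigl([\,\vp_n\le Cb^*(n)\text{ for some }n\in[\sqrt N,N]\,]\bigr)\underset{N\to\infty}\longrightarrow1.
\]
\end{propn}

\begin{proof}
Take $C'\in(C_\ga,C)$. By \eqref{small}, we can fix $\beta\in(0,1)$ and a large $s$ such that $x:=C's^{1-1/\ga}$ satisfies $P([Z_\ga<x])>e^{-\beta s}$. Fix $y>0$ with $x+y<Cs^{1-1/\ga}$.

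For large $N$, let $r:=\lceil\ell(N)/s\rceil$ and $K:=\lceil\log N\rceil^2$. Let $m$ range over the powers of $K$ in $[\sqrt N,N/r]$, of which there are $J\asymp\log N/\ell(N)$. All estimates below are uniform in $m$. Cut $[0,rm)$ into $r$ intervals of length $m$, each made of a {\it gap} of length $p:=2rm/K$ followed by a {\it block}. The blocks belonging to $m$ lie in $[2rm/K,rm)$. So any two blocks, for the same or different $m$, are separated by at least $N^{1/3}$ integers. Put $\eta:=\vt(N^{1/3})=O(N^{-\sigma/3})$.

\smallskip\noindent{\bf (i) Blocks.} Let $D_m$ be the event that the process sums to at most $xb(m)$ over each of the $r$ blocks belonging to $m$. By Theorem \ref{T_main}(a) and \eqref{indep}, there is a constant $c>0$ such that, for large $N$,
\[
P(D_m)\ge e^{-\beta sr}-r\eta\ge c(\log N)^{-\beta}.
\]
By \eqref{indep} again, the probability that no $D_m$ occurs is at most
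\[
\exp\bigl(-cJ(\log N)^{-\beta}\bigr)+J\eta\longrightarrow0.
\]

\noindent{\bf (ii) Gaps.} Let $\pi:=P([\vp_p>yb(m)])$. The interval $[0,m)$ contains $d:=\lfloor K/(4r)\rfloor$ intervals of length $p$, with $p$ integers between neighbours. Hence
\[
P([\vp_m\le yb(m)])\le e^{-\pi d}+d\eta.
\]
The left side is bounded away from $0$ by Theorem \ref{T_main}(a) and \eqref{small}, and $d\eta\to0$. So $\pi=O(r/K)$. There are $rJ$ gaps in all. The probability that the sum over one of them exceeds the corresponding $yb(m)$ is therefore $O(r^2J/K)\to0$.

\smallskip
With probability tending to $1$, some $n=rm$ thus satisfies $\vp_n\le(x+y)rb(m)$. Since $\ell(n)\sim\ell(N)\sim rs$, we have $b^*(n)\sim s^{1-1/\ga}rb(m)$, and the claim follows.
\end{proof}

\subsection*{Proof of Theorem \ref{T_LIL}}
Events whose probabilities tend to $1$ occur infinitely often a.s., so the first assertion follows from Propositions \ref{P_low} and \ref{P_up}.

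The function $\bar b(x):=b(x)/x$ is regularly varying of positive index. Hence $\sup_{[x_0,x]}\bar b\sim\bar b(x)\sim\inf_{[x,\infty)}\bar b$ for any $x_0>0$ \cite[Theorem 1.5.3]{BGT}. Note that
\[
b(n/\tau(n))\tau(n)=n\bar b(n/\tau(n)),\qquad b^*(n)=n\bar b(n/\ell(n)),
\]
and that $n/\tau(n)\ge1/\tau(1)$.

\smallskip\noindent{\bf (a)} As $\tau$ increases, $e^{-\beta\tau(n)}\log n\le\Sigma(\beta)<\infty$ for every $\beta>1$. So $\tau(n)\ge(1-o(1))\ell(n)$, and hence $b(n/\tau(n))\tau(n)\le(1+o(1))b^*(n)$. Apply Proposition \ref{P_low}.

\smallskip\noindent{\bf (b)} Here $\varliminf\tau(n)/\ell(n)\le1$, for otherwise $\Sigma(\beta)$ would be finite for some $\beta<1$. Choose $N_j\to\infty$ with $\tau(N_j)\le(1+o(1))\ell(N_j)$. Uniformly for $n\in[\sqrt{N_j},N_j]$ we then have $\tau(n)\le(1+o(1))\ell(n)$, and hence $b(n/\tau(n))\tau(n)\ge(1-o(1))b^*(n)$. Apply Proposition \ref{P_up} along $(N_j)$. \qed

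\end{document}
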